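\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Bounds for minimally critical regular endomorphisms]{A short proof of Ingram's bounds for minimally critical regular endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For the maps $f(\bX)=A\bX^d+\bb$ of $\AA^N$, with $A\in\SL_N$ and $d\geq 2$, Ingram bounded the sum of the Lyapunov exponents and the critical height, above and below, in terms of $A$ and $\bb$. We derive both theorems from the escape-radius argument familiar from $z^d+c$. The constants improve, and the coefficients of $\log^+\|\bb\|$ and $h(\bb)$ are optimal.
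\end{abstract}

\maketitle

\section{Introduction}

When $c$ is large, the critical value of $z^d+c$ has size $|c|$, whereas every point much larger than $|c|^{1/d}$ escapes to infinity. This comparison shows that the Mandelbrot set is bounded, and it determines the growth of the Lyapunov exponent and of the critical height. The purpose of this note is to show that the same comparison suffices for the maps
\begin{equation}\label{eq:form}
f(\bX)=A\bX^d+\bb,\qquad A\in\SL_N,\quad \bb\in\AA^N,\quad d\geq 2,
\end{equation}
studied by Ingram~\cite{ingram}, where $\bX^d=(X_1^d,\dots,X_N^d)$. Such a map extends to an endomorphism of $\PP^N$, ramified along the hyperplanes $H_j=\{X_j=0\}$ and the hyperplane $H$ at infinity. Its restriction $f|_H$ depends only on $A$.

Over $\CC$, let $L$ denote the sum of the Lyapunov exponents of the equilibrium measure. We use the maximum norm on vectors, and the associated operator norm on matrices. The first result is \cite[Theorem~1]{ingram}, with the coefficient $N(N+2)$ in the upper bound lowered to $N(d-1)/d$. As there, the error terms are continuous and plurisubharmonic on $\SL_N(\CC)$.

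\begin{theorem}\label{th:lyap}
Every map~\eqref{eq:form} over $\CC$ satisfies
\[L(f)-L(f|_H)\geq \frac{d-1}{d}\log^+\|\bb\|-\log\big(\|A\|\,\|A^{-1}\|\big)\]
and
\[L(f)-L(f|_H)\leq \frac{N(d-1)}{d}\log^+\|\bb\|+N\log\big(2d\|A^{-1}\|\big).\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~2]{ingram}}]\label{cor:proper}
The locus in $\SL_N(\CC)\times\CC^N$ on which $L(f)-L(f|_H)=\log d$ is proper over $\SL_N(\CC)$.
\end{corollary}

Over $\overline{\QQ}$, the role of $L(f)$ is played by the critical height $\hcrit(f)$, the canonical height of the ramification divisor; the definition is recalled in Section~\ref{sec:global}. Let $h(\bb)$ be the Weil height of $[\bb:1]$, and let $h(A)$ be that of the projective point formed by the entries of $A$.

\begin{theorem}\label{th:main}
Every map~\eqref{eq:form} over $\overline{\QQ}$ satisfies
\[\hcrit(f)-\hcrit(f|_H)\geq \frac{d-1}{d}h(\bb)-\Big(N-\frac1d\Big)h(A)-\log(2N\cdot N!)\]
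and
\[\hcrit(f)-\hcrit(f|_H)\leq \frac{N(d-1)}{d}h(\bb)+N(N-1)h(A)+N\log(2\cdot N!).\]
\end{theorem}

This implies \cite[Theorem~3]{ingram}, which has $N+\frac{N-1}{Nd}$ in place of $N-\frac1d$, and has $N(N+2)h(\bb)+N(N+1)h(A)$ in the upper bound. In particular, once $A$ is fixed, $\hcrit(f)$ is comparable to $h(\bb)$, and so to a height on moduli space (Remark~\ref{rem:moduli}). None of the coefficients of $\log^+\|\bb\|$ or $h(\bb)$ above can be improved (Remark~\ref{rem:sharp}).

A map is \emph{post-critically finite} (PCF) if the forward images of its critical locus make up a finite union of hypersurfaces, and we call an algebraic family PCF if its generic member is. We also recover \cite[Corollary~4 and Theorem~5]{ingram}, the latter with a weaker hypothesis on the characteristic.

\begin{corollary}\label{cor:pcf}
A PCF map~\eqref{eq:form} over $\overline{\QQ}$ has
\[h(\bb)\leq \frac{Nd-1}{d-1}h(A)+2\log(2N\cdot N!).\]
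Over an algebraically closed field of characteristic not dividing $d$, a PCF family of maps~\eqref{eq:form} with $A$ constant also has $\bb$ constant.
\end{corollary}

The only earlier proof of these bounds that we know is the one in~\cite{ingram}, which builds on~\cite{mincrit}. It follows the coefficients of an equation of $f^k_*H_j$ as $k$ grows. This takes separate estimates for products, power maps, linear maps and translations, and then an induction which absorbs errors growing with the degree. We follow the \emph{points} of $H_j$ instead, for which the triangle inequality is enough. Theorem~\ref{th:lyap} is then immediate from the formula of Bedford and Jonsson~\cite{bj}, on which~\cite{ingram} also relies. For Theorem~\ref{th:main} we pass from points to equations just once, after iterating, by writing the constant term of a polynomial in one variable in terms of the product of its roots. This step has no error term.

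Two ideas are taken from~\cite{ingram}: to single out the critical hyperplane corresponding to the largest entry of $A^{-1}\bb$, and to compare, place by place, the norm of an equation with the norm of its restriction to $H$. Measuring a divisor by its intersections with lines through the origin also appears in Ingram's earlier paper~\cite{pcfpn}.

Section~\ref{sec:local} contains the two lemmas that we need. Section~\ref{sec:complex} proves Theorem~\ref{th:lyap} and Corollary~\ref{cor:proper}. Section~\ref{sec:global}, which is independent of Section~\ref{sec:complex}, proves Theorem~\ref{th:main} and Corollary~\ref{cor:pcf}.

\section{Estimates on points and polynomials}\label{sec:local}

In this section $K$ is either $\CC$, in which case we put $\epsilon=2$, or an algebraically closed field with a non-archimedean absolute value, in which case we put $\epsilon=1$. Thus $|x+y|\leq\epsilon\max\{|x|,|y|\}$.

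Let $f$ be a map~\eqref{eq:form} over $K$. Both $A$ and $A^{-1}$ have an eigenvalue of absolute value at least $1$, so $\|A\|\geq 1$ and $\|A^{-1}\|\geq 1$. Set
\[\bc=A^{-1}\bb,\qquad \beta=\big(\epsilon\|A^{-1}\|\big)^{1/(d-1)},\qquad \tau=\max\Big\{1,\frac{\epsilon\|\bc\|}{\beta^d}\Big\},\qquad R=\beta\tau^{1/d},\]
so that $R\geq\beta\geq 1$. From $\|\bb\|/\|A\|\leq \epsilon\|\bc\|\leq\beta^{d-1}\|\bb\|$ we get
\[\frac{\max\{1,\|\bb\|\}}{\|A\|\beta^d}\leq\tau\leq\max\{1,\|\bb\|\},\]
and hence
\begin{align}
\frac{d-1}{d}\log\tau&\geq\frac{d-1}{d}\big(\log^+\|\bb\|-\log\|A\|\big)-\log\big(\epsilon\|A^{-1}\|\big),\label{eq:tau}\\
(d-1)\log R&\leq\frac{d-1}{d}\log^+\|\bb\|+\log\big(\epsilon\|A^{-1}\|\big).\label{eq:R}
\end{align}
The first lemma says that $R$ is an escape radius, and that an entire critical hyperplane escapes as soon as $\tau>1$.

\begin{lemma}\label{lem:escape}
The following hold for all $\bX\in K^N$ and $k\geq 1$.
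\begin{enumerate}
\item[(a)] If $\|\bX\|>R$, then $\|f^k(\bX)\|\geq\beta\,(\|\bX\|/\beta)^{d^k}$.
\item[(b)] Suppose that $\tau>1$, and choose $i$ with $|c_i|=\|\bc\|$. If $X_i=0$, then $\|f^k(\bX)\|\geq\tau^{d^{k-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the identity
\begin{equation}\label{eq:identity}\bX^d=A^{-1}f(\bX)-\bc.\end{equation}
Taking norms gives $\|\bX\|^d\leq\max\{\beta^{d-1}\|f(\bX)\|,R^d\}$. If $\|\bX\|>R$, it follows that
\[\|f(\bX)\|/\beta\geq(\|\bX\|/\beta)^d.\]
In particular $\|f(\bX)\|\geq\|\bX\|>R$, and (a) follows by induction.

In (b), the $i$th coordinate of~\eqref{eq:identity} says that $c_i$ is an entry of $A^{-1}f(\bX)$. Hence $\beta^d\tau=\epsilon|c_i|\leq\beta^{d-1}\|f(\bX)\|$, that is, $\|f(\bX)\|\geq\beta\tau>R$. This is enough for $k=1$, and for $k>1$ we apply (a) to $f(\bX)$.
\end{proof}

For a non-zero polynomial $P\in K[Y_1,\dots,Y_N]$, let $P^\infty$ be its homogeneous part of top degree, and let
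\[\|P\|=\sup_{\|\bY\|\leq 1}|P(\bY)|.\]
In the non-archimedean case this is the Gauss norm, the largest absolute value $M$ of a coefficient. Over $\CC$, Cauchy's inequality and the triangle inequality give
\begin{equation}\label{eq:cauchy}M\leq\|P\|\leq(1+\deg P)^NM.\end{equation}

\begin{lemma}\label{lem:roots}
We always have $\|P\|\geq\|P^\infty\|$. If every zero $\bY\in K^N$ of $P$ has $\|\bY\|\geq\rho>0$, then $\|P\|\geq\rho^{\deg P}\|P^\infty\|$.
\end{lemma}

\begin{proof}
Take $\bu$ with $\|\bu\|\leq 1$ and $P^\infty(\bu)\neq 0$. The polynomial $p(t)=P(t\bu)$ has degree $m=\deg P$ and leading coefficient $P^\infty(\bu)$, so $|P^\infty(\bu)|\leq\|p\|\leq\|P\|$. Under the hypothesis on the zeros of $P$, the roots $t_1,\dots,t_m$ of $p$ satisfy $|t_\ell|\geq\|t_\ell\bu\|\geq\rho$, and so
\[\|P\|\geq|p(0)|=|P^\infty(\bu)|\,|t_1\cdots t_m|\geq\rho^m|P^\infty(\bu)|.\]
Both claims follow on taking the supremum over $\bu$.
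\end{proof}

\section{Lyapunov exponents}\label{sec:complex}

Let $K=\CC$. We recall the following from~\cite[\S\S1--3]{bj}. The Green function
\[G(\bX)=\lim_{k\to\infty}d^{-k}\log^+\|f^k(\bX)\|\]
is non-negative, continuous and plurisubharmonic, and equals $\log^+\|\bX\|+O(1)$. With $T=\frac{1}{2\pi}dd^cG$, the equilibrium measure $\mu=T^N$ is a probability measure carried by the points with bounded orbit, and $L(f)=\int\log|\det Df|\,d\mu$. For any regular polynomial endomorphism of $\CC^N$, with critical divisor $C$ in $\CC^N$, \cite[Theorem~3.2]{bj} states that
\[L(f)-L(f|_H)=\log d+\int G\,[C]\wedge T^{N-1}.\]
In our case $\det Df=d^N(X_1\cdots X_N)^{d-1}$, so $[C]=(d-1)\sum_j[H_j]$. Each $[H_j]\wedge T^{N-1}$ is a probability measure, being the normalized Monge--Amp\`ere measure of a function on $\CC^{N-1}$ of the form $\log^+\|\cdot\|+O(1)$. (If $N=1$ it is a point mass, and $L(f|_H)=0$.)

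\begin{proof}[Proof of Theorem~\ref{th:lyap}]
There is an $i$ such that $G\geq\frac1d\log\tau$ on $H_i$. This is trivial if $\tau=1$, and follows from Lemma~\ref{lem:escape}(b) otherwise. Since $G\geq 0$ on the other hyperplanes,
\[L(f)-L(f|_H)\geq\log d+\frac{d-1}{d}\log\tau.\]
The lower bound now follows from~\eqref{eq:tau}, as $d\geq\epsilon$ and $\|A\|\geq 1$.

By Lemma~\ref{lem:escape}(a), the measure $\mu$ is carried by $\{\|\bX\|\leq R\}$, so
\[L(f)\leq N\log d+N(d-1)\log R.\]
The upper bound follows from~\eqref{eq:R}, since $L(f|_H)\geq 0$ by~\cite{bd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proper}]
The locus is closed, because $L$ is continuous in holomorphic families~\cite{bb}. By Theorem~\ref{th:lyap}, it is bounded over each compact subset of $\SL_N(\CC)$.
\end{proof}

\section{Global estimates}\label{sec:global}

For an effective divisor $D$ on $\PP^n$ over $\overline{\QQ}$, let $h(D)$ be the Weil height of the projective point formed by the coefficients of a defining form. The canonical height of $D$ relative to an endomorphism $g$ of degree $d$ is
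\[\hat{h}_g(D)=\lim_{k\to\infty}d^{-nk}h(g^k_*D).\]
This is Zhang's height~\cite{zhang}, normalized as in~\cite{ingram,pnheights} so as to be additive in $D$. By definition, $\hcrit(g)$ is the canonical height of the ramification divisor of $g$ (and is $0$ if $n=0$).

Let $f$ be a map~\eqref{eq:form} over a number field $K$. The ramification divisors of $f$ and $f|_H$ are $(d-1)(H+\sum_jH_j)$ and $(d-1)\sum_jH_j|_H$. Moreover $\hat{h}_f(H)=0$, since $f^k_*H$ is defined by a monomial. So only the divisors $f^k_*H_j$ matter, and we begin by writing down their equations.

For $1\leq j\leq N$ and $k\geq 1$, let
\begin{equation}\label{eq:norm}P_{j,k}(\bY)=\prod_{f^k(\bX)=\bY}X_j,\end{equation}
where the $d^{Nk}$ preimages are counted with multiplicity. This is the norm of $X_j$ under the finite flat map $f^k:\AA^N\to\AA^N$, so it is a polynomial over $K$ which defines $f^k_*H_j$ in $\AA^N$ \cite[Proposition~1.4]{fulton}. The divisor $f^k_*H_j$ has degree $d^{(N-1)k}$ and does not contain $H$. Therefore $\deg P_{j,k}=d^{(N-1)k}$, and $P^\infty_{j,k}$ defines
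\[(f^k_*H_j)|_H=d^k\,(f|_H)^k_*(H_j|_H).\]
The last equality is the projection formula \cite[Proposition~2.3(c)]{fulton}, together with $f^*H=dH$.

At each place $v$ of $K$ we use the notation of Section~\ref{sec:local} over $\overline{K_v}$, with a subscript $v$. Let $n_v=[K_v:\QQ_v]/[K:\QQ]$, and for a non-zero polynomial $P$ over $K$ put
\[h^*(P)=\sum_vn_v\log\|P\|_v.\]
This is unchanged by scaling $P$, and $h^*(P^m)=mh^*(P)$. By~\eqref{eq:cauchy}, it is within $N\log(1+\deg P)$ of the height of the coefficients of $P$. For our polynomials this difference is $O(k)$, so the definitions give
\begin{equation}\label{eq:limits}
\begin{aligned}
\hcrit(f)&=\lim_{k\to\infty}\frac{d-1}{d^{Nk}}\sum_{j=1}^Nh^*(P_{j,k}),\\
\hcrit(f|_H)&=\lim_{k\to\infty}\frac{d-1}{d^{Nk}}\sum_{j=1}^Nh^*(P^\infty_{j,k}).
\end{aligned}
\end{equation}
(If $N=1$, then $P^\infty_{1,k}$ is a monomial, and both sides of the second line vanish.)

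\begin{proof}[Proof of Theorem~\ref{th:main}]
We claim that, for every place $v$ and every $k\geq 1$,
\begin{equation}\label{eq:local}
\sum_{j=1}^N\log\frac{\|P_{j,k}\|_v}{\|P^\infty_{j,k}\|_v}\geq d^{Nk-1}\log\tau_v
\qquad\text{and}\qquad
\sum_{j=1}^N\log\|P_{j,k}\|_v\leq Nd^{Nk}\log R_v.
\end{equation}
Each term of the first sum is non-negative by Lemma~\ref{lem:roots}, which settles the case $\tau_v=1$. If $\tau_v>1$, take $i$ as in Lemma~\ref{lem:escape}(b). Every zero of $P_{i,k}$ has the form $f^k(\bX)$ with $X_i=0$, and so has norm at least $\tau_v^{d^{k-1}}$. By Lemma~\ref{lem:roots}, the $i$th term alone is then at least $d^{(N-1)k}d^{k-1}\log\tau_v$, as required. For the second inequality, if $\|f^k(\bX)\|_v\leq 1$ then $\|\bX\|_v\leq R_v$ by Lemma~\ref{lem:escape}(a). So for $\|\bY\|_v\leq 1$, each of the $d^{Nk}$ factors in~\eqref{eq:norm} has absolute value at most $R_v$. This proves the claim.

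Multiply~\eqref{eq:local} by $(d-1)d^{-Nk}n_v$, sum over $v$, and let $k\to\infty$. By~\eqref{eq:limits}, and since $\hcrit(f|_H)\geq 0$, we obtain
\begin{equation}\label{eq:global}
\frac{d-1}{d}\sum_vn_v\log\tau_v\leq\hcrit(f)-\hcrit(f|_H)\leq N(d-1)\sum_vn_v\log R_v.
\end{equation}

The operator norm of a matrix is the largest absolute value of an entry if $v$ is finite, and is at most $N$ times that if $v$ is infinite. Since $\det A=1$, each entry of $A^{-1}$ is a signed sum of $(N-1)!$ products of $N-1$ entries of $A$. Hence
\begin{equation}\label{eq:matrix}
\begin{aligned}
\sum_vn_v\log\|A\|_v&\leq h(A)+\log N,\\
\sum_vn_v\log\big(\epsilon_v\|A^{-1}\|_v\big)&\leq(N-1)h(A)+\log(2\cdot N!).
\end{aligned}
\end{equation}
Also $\sum_vn_v\log^+\|\bb\|_v=h(\bb)$. Substituting~\eqref{eq:tau} and~\eqref{eq:R} into~\eqref{eq:global}, and then using~\eqref{eq:matrix}, gives both inequalities of the theorem.
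\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pcf}]
Over any field as in Section~\ref{sec:local}, of characteristic not dividing $d$, a PCF map has $\tau=1$. Otherwise Lemma~\ref{lem:escape}(b) would show that the distance from the origin to $f^k(H_i)\cap\AA^N$ tends to infinity, although only finitely many of these hypersurfaces are distinct. Over a number field, we get the first assertion by summing~\eqref{eq:tau} over all places and using~\eqref{eq:matrix}.

For the second, view a family over the field $F$ as a single map over the algebraic closure of a function field. An entry $b_j\notin F$ is transcendental over $F$, so there is a non-archimedean absolute value which is trivial on $F$ and has $|b_j|>1$. If $A\in\SL_N(F)$, then $\|A\|=\|A^{-1}\|=1$, and~\eqref{eq:tau} gives $\tau>1$. So the family is not PCF.
\end{proof}

\begin{remark}\label{rem:moduli}
For fixed $A$, the height $h(\bb)$ is comparable to any ample height of the class $[f]$ in the moduli space of endomorphisms of $\PP^N$, in the sense that each is bounded by a linear function of the other. Indeed, ample heights are comparable in this sense under any morphism of quasi-projective varieties with finite fibres: one direction is functoriality, and the other holds on a dense open set by~\cite{silverman}, hence everywhere by Noetherian induction.

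To see that $\bb\mapsto[f]$ has finite fibres, note that a conjugacy from $f$ to another map~\eqref{eq:form} with the same $A$ permutes $H_1,\dots,H_N,H$. Two such conjugacies inducing the same permutation differ by a matrix $S=\operatorname{diag}(s_1,\dots,s_N)$ with $AS^d=SA$. Choose a permutation $\sigma$ with $A_{\sigma(j),j}\neq 0$ for all $j$. Then $s_{\sigma(j)}=s_j^d$, so $s_j^{d^{N!}-1}=1$, and there are only finitely many $S$.
\end{remark}

\begin{remark}\label{rem:sharp}
If $A$ is the identity, then $f$ is the product of the polynomials $g_j(z)=z^d+b_j$, and we have $L(f)=\sum_jL(g_j)$ and $\hcrit(f)=\sum_j\hcrit(g_j)$. The case $N=1$ of the theorems then gives
\[L(f)=\frac{d-1}{d}\sum_{j=1}^N\log^+|b_j|+O(1),\qquad \hcrit(f)=\frac{d-1}{d}\sum_{j=1}^Nh(b_j)+O(1).\]
So $\bb=(c,0,\dots,0)$ attains the coefficient $(d-1)/d$ in both lower bounds, and $\bb=(c,\dots,c)$ attains the coefficient $N(d-1)/d$ in both upper bounds.
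\end{remark}

\end{document}
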